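\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Sq}{Sq}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S}
\newcommand{\St}{\mathcal V}

\begin{document}

\title[The graphs with $w_1^n(\Hom(T,K_{n+2}))=0$]{The graphs $T$ with
$w_1^n(\Hom(T,K_{n+2}))=0$ for all $n$\\ and the test graphs among the
stable Kneser graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $T$ be a connected graph with an involution that flips an edge. We show
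that $w_1^n(\Hom(T,K_{n+2}))=0$ for all $n$ if and only if $T$ contains a
triangle or some vertex has a neighbour in common with its image. We also
characterise the triangle-free Stiefel-Whitney test graphs of every chromatic
number. We complete the classification of the stable Kneser graphs that are
test graphs. Finally we find Kneser test graphs of every chromatic number
that contain no triangle, and Kneser graphs that are not test graphs.
\end{abstract}

\maketitle

\section{Introduction}

A multi-homomorphism from a graph $T$ to a graph $G$ assigns a non-empty set
of vertices of $G$ to each vertex of $T$, so that the sets at the two ends of
an edge are completely joined in $G$. The multi-homomorphisms index the cells
of the complex $\Hom(T,G)$; see \cite{BK1,Koz} for background. Our graphs are
finite and have no loops. An involution of $T$ is \emph{flipping} if it
exchanges the ends of some edge. It then acts freely on $\Hom(T,G)$. The
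\emph{height} $h(X)$ of a free $\Z_2$-complex $X$ is the largest $j$ with
$w_1^j(X)\ne0$, and $h(\emptyset)=-1$.

Our starting point is the following theorem of Schultz \cite{S1}. Babson and
Kozlov \cite{BK2} had conjectured it and proved it for odd $n$.

\begin{thm}\label{thm:old}
For an odd cycle with a reflection, $w_1^n(\Hom(C_{2r+1},K_{n+2}))=0$ for all
$n\ge0$.
\end{thm}

We determine all connected graphs that can take the place of the cycle.

\begin{thm}\label{thm:A}
Let $T$ be a connected graph with a flipping involution $\sigma$. Then
$w_1^n(\Hom(T,K_{n+2}))=0$ holds for all $n\ge0$ if and only if $T$ contains
a triangle or has a vertex $u$ such that $u$ and $\sigma u$ have a common
neighbour. If neither is the case, the class is non-zero whenever $n+1$ is a
power of two and $n\ge|V(T)|$.
\end{thm}

Here $u=\sigma u$ is allowed. A graph $T$ with a flipping involution is a
\emph{Stiefel-Whitney test graph} if
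\[\chi(G)\ge\chi(T)+h(\Hom(T,G))\]
whenever $\Hom(T,G)\ne\emptyset$. This is Kozlov's notion \cite{Koz} in the
form used by Dochtermann and Schultz \cite{DS}. Such a graph is also a
\emph{homotopy test graph}: if $r\ge0$ and $\Hom(T,G)$ is $(r-1)$-connected,
then $\chi(G)\ge\chi(T)+r$.

Theorem~\ref{thm:A} classifies the connected Stiefel-Whitney test graphs of
chromatic number three. For triangle-free graphs we can treat all chromatic
numbers. Write $B(T)=\Hom(K_2,T)$, let $\tau$ be the involution of $K_2$, and
put
\[M=H^*_{\langle\tau\rangle\times\langle\sigma\rangle}(B(T);\Z_2).\]
Let $w,\alpha\in M^1$ be the classes dual to $\tau$ and $\sigma$. Let
$\nu(i)$ be the largest $j$ with $w^i\in\alpha^jM$.

\begin{thm}\label{thm:B}
Let $T$ be a triangle-free graph with $v$ vertices, chromatic number $k+2$
and a flipping involution. Then
\[h(\Hom(T,K_{n+2}))=\nu(n+1)-1\qquad\text{for all $n\ge\max\{0,v-4\}$.}\]
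If $q>k$ is a power of two, the following are equivalent.
\begin{enumerate}
\item[(i)] $T$ is a Stiefel-Whitney test graph.
\item[(ii)] $w_1^{n-k+1}(\Hom(T,K_{n+2}))=0$ for $q$ consecutive values of
$n\ge v$.
\item[(iii)] $w^{k+j}\notin\alpha^{j+1}M$ for all $j\ge0$.
\item[(iv)] $h(\Hom(T,G))+k\le h(B(G))$ whenever $\Hom(T,G)\ne\emptyset$.
\end{enumerate}
\end{thm}

By (iv), no triangle-free Stiefel-Whitney test graph ever gives a better bound
than $K_2$. This is false for graphs with triangles, see
Remark~\ref{rem:triangles}.

The \emph{Kneser graph} $KG_{n,k}$ has the $n$-subsets of $\Z_m$, $m=2n+k$,
as vertices, and disjoint sets are adjacent. The \emph{stable Kneser graph}
$SG_{n,k}$ is the subgraph induced on the sets without two consecutive
elements. Both have chromatic number $k+2$ \cite{Lov,Schr}. The graphs
$SG_{n,1}$ are the odd cycles, so one may ask how far Theorem~\ref{thm:old}
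extends within this family.

Schultz \cite{S3} proved that $SG_{n,k}$ is a homotopy test graph for
$k\le2$, and for $k=4$ with $n$ even. He proved that it is not one if $n$ is
large in terms of $k$ and either $k\notin\{0,1,2,4,8\}$, or $k=8$ with $n$
odd. For $k\equiv3\pmod4$ he extended this to all $n\ge2$ \cite{S4}. We settle
all remaining cases.

\begin{thm}\label{thm:C}
The graph $SG_{n,k}$ is a homotopy test graph if and only if $n=1$, or
$k\le2$, or $k=4$ and $n$ is even. It is a Stiefel-Whitney test graph for
some involution if and only if $n=1$ or $k\le2$.
\end{thm}

The Kneser graphs themselves behave differently.

\begin{thm}\label{thm:D}
Let $n,k\ge1$, let $m=2n+k$, and let $q$ be the least power of two with $q>k$.
\begin{enumerate}
\item[(a)] If $m$ is congruent to one of $0,\dots,k$ modulo $2q$, then
$KG_{n,k}$ is a homotopy test graph.
\item[(b)] If $m$ is congruent to $-1$ or $-2$ modulo $2q$ and
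$n>k\ge q/2+2$, then $KG_{n,k}$ is not a homotopy test graph.
\end{enumerate}
\end{thm}

For example, $KG_{13,6}$ is a homotopy test graph and $KG_{12,6}$ is not. We
do not classify all Kneser graphs, nor the Stiefel-Whitney test graphs that
contain triangles and have chromatic number at least four.

\subsection{Outline of the proofs}
For triangle-free $T$ we show in Section~\ref{sec:D} that $B(T)$ determines
the equivariant chain complex of $\Hom(T,K_N)$ up to degree about $2N$. The
height is read off in Section~\ref{sec:h}. Stable Kneser graphs with $n\le k$
contain triangles, so they need another argument. In Section~\ref{sec:Y} we
use explicit recolourings to reduce Theorem~\ref{thm:C} to one obstruction
class of a Stiefel manifold, which is computed in Section~\ref{sec:o}.
Section~\ref{sec:K} treats Kneser graphs, and Section~\ref{sec:res} assembles
the proofs.

\subsection{Earlier work}
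Bounding $\Hom(T,G)$ by means of the composition map
$B(T)\times\Hom(T,G)\to B(G)$ is the method of Schultz \cite{S2}, who built
on an argument of \v Zivaljevi\'c \cite{Ziv}. It gives sufficient conditions
for being a test graph \cite{S2,DS,S3}. The `if' part of
Theorem~\ref{thm:A} and the implication (iii)$\Rightarrow$(iv) of
Theorem~\ref{thm:B} are applications of that method; our contribution is the
converse. For cycles of length tending to infinity, a comparison with a
mapping space appears in \cite{S2}. Matsushita \cite{M1} found a
$3$-chromatic graph that is a Stiefel-Whitney test graph for one involution
and not for another, which is an instance of Theorem~\ref{thm:A}.

The complex of partial colourings in Section~\ref{sec:D} is from \cite{BK2}.
The representation $W$ and the use of its dual Stiefel-Whitney classes are
from \cite{S3}, whose calculations overlap with ours in
Proposition~\ref{prop:wbar}. The pentagon in Lemma~\ref{lem:rel2} was
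suggested by \cite{S4}.

\section{The map $C(\Hom(T,K_N))\to D(T)$}\label{sec:D}

\begin{nota}
We identify a Hom complex with its face poset and with the order complex of
that poset. We fix $N\ge2$ and recall that $B(K_N)$ is the sphere
$\Sph^{N-2}$, on which $\tau$ is the antipodal map.

For a finite group $\Gamma$, let $E_j\Gamma$ be the join of $j+1$ copies of
$\Gamma$. It is a free $\Gamma$-complex which is $j$-dimensional and
$(j-1)$-connected, so it is the $j$-skeleton of a model of $E\Gamma$. In
particular $E_j\Z_2=\Sph^j$. If $\Gamma$ acts on $T$, we put
\[B_j=E_j\Gamma\times_\Gamma B(T).\]
This is a free $\tau$-space. Composition of multi-homomorphisms turns a
$\Gamma$-map $E_j\Gamma\to\Hom(T,G)$ into a $\tau$-map $B_j\to B(G)$.

We write $C(X)$ for cellular chains over $R=\Z$ or $\Z_2$, $\varepsilon$ for
the augmentation, and $\widetilde C(X)$ for its kernel. Chain maps between
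augmented complexes are required to preserve the augmentation.
\end{nota}

\begin{defn}
Let $\hom_\tau$ denote the complex of $\tau$-linear maps between two chain
complexes. With $R$ placed in degree zero, we define
\[D(T)=\bigl\{(f,c)\in\hom_\tau\bigl(C(B(T)),C(\Sph^{N-2})\bigr)\oplus R:
\varepsilon\circ f=c\,\varepsilon\bigr\}\]
and augment it by $(f,c)\mapsto c$.
\end{defn}

A chain map $C'\to D(T)$ is the same as a $\tau$-linear chain map
$C'\otimes C(B(T))\to C(\Sph^{N-2})$. Hence composition and the shuffle
product give a chain map
\[\eta\colon C(\Hom(T,K_N))\to D(T),\]
which is natural in $T$. Since $\tau$ acts freely on $B(T)$, there is a
natural exact sequence
\begin{equation}\label{eq:D}
0\to\hom_\tau\bigl(C(B(T)),\widetilde C(\Sph^{N-2})\bigr)\to D(T)\to R\to0.
\end{equation}

\begin{prop}\label{prop:range}
If $T$ is triangle-free with $v$ vertices, then the mapping cone $K(T)$ of
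$\eta$ has no homology in degrees $\le2N-v$. Consequently, if $\Gamma$ acts
on $T$ and $j\le2N-v$, every $\Gamma$-chain map $C(E_j\Gamma)\to D(T)$ lifts
up to homotopy to a $\Gamma$-chain map into $C(\Hom(T,K_N))$.
\end{prop}

\begin{proof}
We use induction on $v$. For $v=0$ the map $\eta$ is an isomorphism.

Suppose that the complement of $T$ is disconnected. As $T$ has no triangle,
it is complete bipartite. The inclusion of an edge then induces homotopy
equivalences $B(K_2)\to B(T)$ and $\Hom(T,K_N)\to\Hom(K_2,K_N)$, the latter
by folds \cite{BK1}. For $K_2$ the map $\eta$ is an isomorphism, so $K(T)$ is
acyclic.

Now let the complement of $T$ be connected, and put $V=V(T)$. For a
contravariant functor $\mathcal F$ from subsets of $V$ to chain complexes,
let $\Tot\mathcal F$ be the total complex of
\[\mathcal F(V)\to\bigoplus_{|S|=v-1}\mathcal F(S)\to\dots\to
\mathcal F(\emptyset),\]
with the usual alternating signs and with $\mathcal F(S)_i$ in degree
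$i-(v-|S|)$. We apply this to the induced subgraphs $T[S]$.

First, $\Tot D(T[\,\cdot\,])$ is acyclic. A simplex of $B(T)$ is a chain of
complete bipartite subgraphs. It lies in $B(T[S])$ if and only if $S$
contains the vertex set $S_0$ of the largest of them. Since the complement of
$T$ is connected, $S_0\ne V$. So each $\tau$-orbit of simplices contributes
an exact row to the total complex of the left term of \eqref{eq:D}. The
constant functor $R$ also gives an exact row.

Next, let $\mathcal P$ be the poset of partial multi-colourings of $T$. These
assign a possibly empty independent set to each of the $N$ colours. Let
$\hat0$ be the least element, and let $\mathcal P_S$ consist of the elements
that give every vertex of $S$ a colour. Restriction
$\mathcal P_S\to\Hom(T[S],K_N)$ is natural in $S$. It is a homotopy
equivalence, with inverse given by leaving the other vertices uncoloured.

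A chain in $\mathcal P$ lies in $\mathcal P_S$ if and only if its least
element colours all of $S$. It therefore contributes an exact row to
$\Tot C(\mathcal P_\bullet)$ unless it begins with $\hat0$. Thus
\[H_i\bigl(\Tot C(\Hom(T[\,\cdot\,],K_N))\bigr)
\cong H_{i+v}(\mathcal P,\mathcal P\setminus\hat0)
\cong\widetilde H_{i+v-1}(\mathcal P\setminus\hat0).\]
The poset $\mathcal P\setminus\hat0$ is the face poset of the $N$-fold join
of the independence complex of $T$. That complex is connected, so the join is
$(2N-2)$-connected. The group above therefore vanishes for $i<2N-v$.

It follows that $\Tot K(T[\,\cdot\,])$ has no homology in degrees $\le2N-v$.
By induction the same holds for the subcomplex formed by the terms with
$S\ne V$. The quotient is $K(T)$, which proves the first statement. The
second follows because $C(E_j\Gamma)$ is free and lives in degrees
$0,\dots,j$.
\end{proof}

We will use the theorem of \v Cuki\'c and Kozlov \cite{CK} that $\Hom(T,K_N)$
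is $(N-d-2)$-connected if $T$ has maximal degree $d$.

\begin{cor}\label{cor:lift}
Let $\Gamma$ act on a triangle-free graph $T$ with $v$ vertices, and let
$B(T)$ be $\tau$-homotopy equivalent to a free complex of dimension $k$. Let
$r\ge v+2$ and $N=k+r+1$. If there is a $\tau$-map $B_r\to\Sph^{N-2}$, then
there is a $\Gamma$-map $E_r\Gamma\to\Hom(T,K_N)$.
\end{cor}

\begin{proof}
Take $R=\Z$ and $X=\Hom(T,K_N)$. The left term of \eqref{eq:D} has no
homology below degree $N-2-k=r-1$. Since $X$ is simply connected,
Proposition~\ref{prop:range} shows that $X$ is $(r-2)$-connected. So there is
a single obstruction to a $\Gamma$-map $E_r\Gamma\to X$, with coefficients in
$\pi_{r-1}(X)=H_{r-1}(X)$. It is also the obstruction to a $\Gamma$-chain map
$C(E_r\Gamma)\to C(X)$. A cellular approximation of the given map yields a
$\Gamma$-chain map $C(E_r\Gamma)\to D(T)$. This lifts to $C(X)$, so the
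obstruction vanishes.
\end{proof}

\section{$h(\Hom(T,K_{n+2}))=\nu(n+1)-1$}\label{sec:h}

In this section $T$ has $v$ vertices and a flipping involution $\sigma$. We
take $\Gamma=\langle\sigma\rangle$ and coefficients in $\Z_2$. The following
description of the height is standard; compare \cite{Wal}.

\begin{lem}\label{lem:chain}
Let $X$ and $X'$ be free $\Z_2$-complexes. An equivariant chain map
$C(X)\to C(X')$ forces $h(X)\le h(X')$. If $h(X)\ge j\ge0$, there is an
equivariant chain map $C(\Sph^j)\to C(X)$. If $h(X)\le j$, there is one
$C(X)\to C(\Sph^j)$.
\end{lem}

\begin{proof}
Equivariant chain maps to $C(\Sph^\infty)$ are unique up to homotopy, which
gives the first statement. If $h(X)\ge j$, choose a $j$-cycle of $X/\Z_2$ on
which $w_1^j$ is $1$ and lift it to a chain $c_j$ of $X$. Writing $t$ for the
involution, we find chains $c_i$ with $\partial c_i=(1+t)c_{i-1}$, and
$\varepsilon(c_0)=1$. They define a chain map on the complex of hemispheres
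of $\Sph^j$. Finally, the only obstruction to a chain map
$C(X)\to C(\Sph^j)$ is $w_1^{j+1}(X)$.
\end{proof}

A flipped edge is a point of $B(T)$ fixed by $\tau\sigma$. There $w$
restricts to the generator of $H^1(\langle\tau\sigma\rangle)$. Hence
$w^i\ne0$ in $M$, and $\nu(i)\le i$.

Up to homotopy, $B_j/\tau$ is a sphere bundle with Euler class $\alpha^{j+1}$
over the Borel construction of $B(T)$. By the Gysin sequence, the kernel of
$M\to H^*(B_j/\tau)$ is $\alpha^{j+1}M$. Therefore
\begin{equation}\label{eq:gysin}
h(B_j)\le n\iff j<\nu(n+1).
\end{equation}

\begin{prop}\label{prop:height}
Let $n\ge0$. If $h(B(G))\le n$, then $h(\Hom(T,G))\le\nu(n+1)-1$. Equality
holds if $T$ is triangle-free, $G=K_{n+2}$ and $n\ge v-4$.
\end{prop}

\begin{proof}
Suppose that $h(\Hom(T,G))\ge j\ge0$. Lemma~\ref{lem:chain} and composition
give $\tau$-chain maps
\[C(B_j)=C(\Sph^j)\otimes_\sigma C(B(T))\to
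C(\Hom(T,G))\otimes_\sigma C(B(T))\to C(B(G)).\]
So $h(B_j)\le n$, and $j<\nu(n+1)$ by \eqref{eq:gysin}.

For the second statement put $N=n+2$ and $j=\nu(n+1)-1$. We may assume
$j\ge0$. By \eqref{eq:gysin} and Lemma~\ref{lem:chain} there is a
$\tau$-chain map $C(B_j)\to C(\Sph^n)$, that is, a $\sigma$-chain map
$C(\Sph^j)\to D(T)$. Since $j\le n\le2N-v$, it lifts to $C(\Hom(T,K_N))$ by
Proposition~\ref{prop:range}. Hence $h(\Hom(T,K_N))\ge j$.
\end{proof}

\begin{lem}\label{lem:period}
Let $q>h(B(T))$ be a power of two. If $\nu(i)\ge1$, then
$\nu(i+q)\ge\nu(i)+q$. If $i\ge v-1$, then $\nu(i+q)=\nu(i)+q$.
\end{lem}

\begin{proof}
Put $b=h(B(T))+1$. Up to homotopy, $B(T)/\tau$ is the double cover of the
Borel construction that is classified by $\alpha$. The norm, or
multiplicative transfer, of this cover \cite{FM} is a natural multiplicative
map $H^*(B(T)/\tau)\to M$. It sends $0$ to $0$ and $w$ to $w(w+\alpha)$.
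Therefore $w^b(w+\alpha)^b=0$ in $M$.

If $\nu(i)\ge1$, then $w^i$ vanishes on $B(T)/\tau$, so $i\ge b$. As
$q\ge b$, we get $w^i(w+\alpha)^q=0$. This says $w^{i+q}=\alpha^qw^i$ and
proves the inequality. If $i\ge v-1$, then $i>\dim B(T)$. The Gysin sequence
of the double cover now shows that $\nu(i)\ge1$, and that multiplication by
$\alpha$ is injective in degrees $\ge i$. This gives equality.
\end{proof}

\section{The map $Y\to\Hom(SG_{n,k},K_N)$}\label{sec:Y}

Let $T=SG_{n,k}$ with $n\ge2$ and $k\ge1$. Let $r\ge m+|V(T)|$ be odd, and
put $N=k+r+1$ and $X=\Hom(T,K_N)$. Then $X$ is simply connected. The dihedral
group $D_{2m}$ acts on $\Z_m$, and hence on $T$ and $X$.

We use the following construction from \cite[Sections 3--5]{S3}. The group
$D_{2m}$ acts orthogonally on $W=\R^{k+1}$. With $R_\phi$ the rotation of the
plane through $\phi$, the element $i\mapsto i+1$ acts by
\begin{equation}\label{eq:W}
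\begin{aligned}
&-\diag(1,R_{2\pi/m},R_{4\pi/m},\dots,R_{k\pi/m})&&\text{for even $k$},\\
&-\diag(R_{\pi/m},R_{3\pi/m},\dots,R_{k\pi/m})&&\text{for odd $k$}.
\end{aligned}
\end{equation}
The element $i\mapsto-i$ acts by a reflection in each of these planes, and
trivially on the line. There are vectors $u_i\in W$, $i\in\Z_m$, which the
group permutes according to their indices, with these properties.
\begin{itemize}
\item Any $k+1$ of the $u_i$ are linearly independent.
\item For $x\ne0$, the set $x^+=\{i:\langle x,u_i\rangle>0\}$ contains a
vertex of $T$.
\item Every vertex of $T$ equals $x^+$ for some $x$ orthogonal to no $u_i$.
\end{itemize}

We call $P\subset\Z_m$ a \emph{transversal} if it meets every vertex of $T$.
By the properties above, this holds if and only if $0$ is in the convex hull
of $\{u_i:i\in P\}$, and then $0$ is an interior point. So the transversals
are the supports of the faces of the polytope
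\[Q=\Bigl\{t\in\Delta^{m-1}:\sum t_iu_i=0\Bigr\},\]
and the face with support $P$ has dimension $|P|-k-2$. The set
$Z=\{1,\dots,k+2\}$ is a minimal transversal, because its complement is a
path with $2n-2$ points.

\begin{defn}
Let $L=(L_1,\dots,L_N)$ be a sequence of non-empty subsets of $\Z_m$, and let
$J_L=L_1*\dots*L_N$. A point of $J_L$ gives each colour $j$ a weight $t_j$
and, if $t_j>0$, a \emph{letter} $z_j\in L_j$. We define
\[Y_L=\Bigl\{y\in J_L:\sum\nolimits_jt_ju_{z_j}=0\Bigr\}.\]
We omit the index $L$ if $L_j=\Z_m$ for all $j$.

A point $\phi\in X$ is a family of vectors $\phi(A)\in\Delta^{N-1}$,
$A\in V(T)$, with disjoint supports at adjacent vertices. We define a
$D_{2m}$-map $c\colon Y\to X$ by letting $c(y)(A)$ be the normalisation of
the vector with entries $t_j$ for $z_j\in A$ and $0$ otherwise.
\end{defn}

An open simplex of $J_L$ meets $Y_L$ if and only if its letters form a
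transversal. The intersection is then transverse and is an open convex cell.
Let $J'_L$ be the subcomplex of the remaining simplices. Orienting $W$
identifies the cellular chain complexes up to a shift, so that
\[H_i(Y_L)\cong H_{i+k+1}(J_L,J'_L)\]
naturally in $L$. The map $c$ is carried by the monotone map that sends a
cell to the multi-colouring $A\mapsto\{j:z_j\in A\}$. In homotopy arguments
we use this monotone map.

We call $L$ \emph{graphic} if the $L_j$ are the edges of a connected
multigraph without loops whose vertex set is a transversal.

\begin{lem}\label{lem:Y}
The space $Y$ is $(r-2)$-connected, and $H_{N-1}(J)\to H_{r-1}(Y)$ is onto.
If $L$ is graphic, then $\widetilde H_i(Y_L)=0$ for $i\le r-2$.
\end{lem}

\begin{proof}
We use the fibre lemma \cite{Bj}: if the preimages of all principal ideals
under a poset map are $d$-connected, then the map induces isomorphisms on
homotopy and homology groups up to degree $d$. The same holds for principal
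filters.

Let $L$ be graphic or have all entries equal to $\Z_m$, and put
$P=\bigcup L_j$. Taking the set of letters maps $J'_L$ to the poset of
non-empty subsets of $P$ that are not transversals. This poset is the nerve
of the cover of the unit sphere $\Sph(W)$ by the open hemispheres around the
$u_i$, $i\in P$. So it has the homotopy type of $\Sph^k$.

The preimage of the ideal below $I$ is the join of the sets $L_j\cap I$. If
all $L_j$ equal $\Z_m$, this join is $(N-2)$-connected. If $L$ is graphic, it
is a cone, because some edge $L_j$ has exactly one end in $I$. In both cases
$H_i(J'_L)\cong H_i(\Sph^k)$ for $i\le N-2$. As $J_L$ is $(N-2)$-connected,
the exact sequence of the pair gives all statements on homology.

Similarly, the face poset of $Y$ maps to the poset of transversals, which has
a greatest element. By forgetting the letters outside $P$, the preimage of
the filter above $P$ deformation retracts to $\Hom(K_{|P|},K_N)$. This is
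simply connected because $N\ge m+2$. Hence $Y$ is simply connected.
\end{proof}

\begin{nota}
For $P\subset\Z_m$ let $F(P)=\widetilde H_0(P;\Z)$. It is spanned by the
differences $e_a-e_b$ with $a,b\in P$. We consider the homomorphism
\[\theta\colon F(\Z_m)^{\otimes N}=H_{N-1}(J)\to H_{r-1}(Y)=\pi_{r-1}(Y)
\xrightarrow{c_*}\pi_{r-1}(X).\]
It has the same image as $c_*$. For $x\in P$ and a word
$z\colon\{1,\dots,N\}\to P\setminus x$ we put
\[[x;z]=\bigotimes\nolimits_j(e_{z_j}-e_x).\]
For fixed $x$, these elements span $F(P)^{\otimes N}$.
\end{nota}

\begin{lem}\label{lem:null}
If $L=(\{a_j,b_j\})_j$ is graphic and $c|_{Y_L}$ is null-homotopic, then
$\theta(\bigotimes_j(e_{a_j}-e_{b_j}))=0$.
\end{lem}

\begin{proof}
The map $c$ extends to the union of $Y$ with a cone on $Y_L$. By
Lemma~\ref{lem:Y} this union is $(r-2)$-connected, so its homotopy group in
degree $r-1$ is $H_{r-1}(Y,Y_L)$. The tensor comes from $H_{N-1}(J_L)$ and is
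therefore zero in this group.
\end{proof}

Our null-homotopies are made of steps of one kind. Consider a monotone map
from a poset to $X$, an independent set $U\subset V(T)$, and a colour $j$
that never occurs on a neighbour of a vertex in $U$. We may add $j$ to all
vertices of $U$ and then remove their other colours. Each of the two changes
gives a comparable monotone map, so the homotopy class is unchanged. We call
this \emph{freezing $U$ with $j$}. When all vertices are frozen, the map is
constant.

\begin{lem}\label{lem:rel1}
Let $x\in P$, let $P\setminus x$ be a transversal, and let $z$ be a word that
is onto $P\setminus x$. Then $\theta[x;z]=0$.
\end{lem}

\begin{proof}
We apply Lemma~\ref{lem:null} with $L_j=\{x,z_j\}$. On $Y_L$, the colour $j$
occurs only on vertices that contain $x$ or $z_j$. For each $j$ in turn we
may therefore freeze with $j$ the unfrozen vertices that contain both. Since
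$P\setminus x$ is a transversal, this freezes all vertices that contain $x$.
From now on $j$ occurs only on vertices that contain $z_j$. So for each $j$
in turn we may freeze with $j$ the remaining vertices that contain $z_j$.
\end{proof}

\begin{lem}\label{lem:rel2}
The element $\theta[1;z]$ is the same for all words $z$ that are onto
$Z\setminus1$.
\end{lem}

\begin{proof}
Since $N>k+1$, any two such words are connected by changes of one letter at a
time that preserve surjectivity. So let $z$ and $z'$ differ only at the
colour $j_3$, where their letters are $a$ and $b$. There are colours
$j_1,j_2\ne j_3$ with $z_{j_1}=a$ and $z_{j_2}=b$. We apply
Lemma~\ref{lem:null} to $[1;z]-[1;z']$, with $L_{j_3}=\{a,b\}$ and
$L_j=\{1,z_j\}$ otherwise.

Every cell of $Y_L$ uses all letters of $Z$. We choose a letter
$\ell(A)\in A\cap Z$ for each vertex $A$ and keep on $A$ only the colours
whose letter is $\ell(A)$. This gives a smaller, hence homotopic, monotone
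map.

If $A$ meets $Z\setminus\{1,a,b\}$, we choose $\ell(A)$ in that set. Any
other vertex $A$ contains two elements of $\{-1,0,1,a,b\}$, because the
complement of $Z\cup\{-1,0\}$ is a path with $2n-4$ points. We choose one
such pair. It is neither $\{-1,0\}$ nor $\{0,1\}$, and it determines a class
and a letter for $A$ as follows.
\[
\begin{array}{c|ccccc}
\text{class}&U_0&U_1&U_2&U_3&U_4\\\hline
\text{pair}&\{-1,1\}&\{0,a\},\{a,b\}&\{-1,b\},\{1,b\}&\{-1,a\},\{1,a\}&\{0,b\}\\
\ell(A)&1&a&b&a&b
\end{array}
\]
Two of these pairs intersect unless their classes are consecutive modulo $5$.
So within the five classes, edges only join $U_i$ to $U_{i\pm1}$.

The colour $j_1$ occurs only on $U_0\cup U_1\cup U_3$, the colour $j_2$ only
on $U_0\cup U_2\cup U_4$, and $j_3$ only on $U_1\cup\dots\cup U_4$. We may
therefore freeze, in this order, $U_3$ with $j_1$, then $U_2$ with $j_2$,
then $U_1\cup U_4$ with $j_3$, and then $U_0$ with $j_1$. After that, any
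other colour $j$ occurs only on vertices with $\ell(A)=z_j$. Thus the
remaining vertices can be frozen too.
\end{proof}

\begin{prop}\label{prop:cyclic}
The image of $c_*\colon\pi_{r-1}(Y)\to\pi_{r-1}(X)$ is cyclic.
\end{prop}

\begin{proof}
Put $\Pi(P)=\theta(F(P)^{\otimes N})$. If $P$ is not a transversal, then
$Y_{(P,\dots,P)}$ is empty and $\Pi(P)=0$. If $x\in P$ and $P\setminus x$ is
a transversal, Lemma~\ref{lem:rel1} gives
\begin{equation}\label{eq:Pi}
\Pi(P)=\sum_{i\in P\setminus x}\Pi(P\setminus i).
\end{equation}
By induction, $\Pi(\Z_m)$ is the sum of the groups $\Pi(P)$ over the minimal
transversals, which are the vertices of $Q$.

Let $P$ be an edge of $Q$ with ends $P\setminus x$ and $P\setminus y$. No
other proper subset of $P$ is a transversal, so \eqref{eq:Pi} gives
$\Pi(P\setminus y)=\Pi(P)=\Pi(P\setminus x)$. The graph of $Q$ is connected,
and hence $\Pi(\Z_m)=\Pi(Z)$. Since $Z$ is minimal, $\Pi(Z)$ is generated by
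the elements $\theta[1;z]$ with $z$ onto. They coincide by
Lemma~\ref{lem:rel2}.
\end{proof}

Let $\R^N_0\subset\R^N$ be the hyperplane of vectors with sum zero, and let
$\St$ be the Stiefel manifold of injective linear maps $W\to\R^N_0$. It is
$(r-2)$-connected. As $r$ is odd, $\pi_{r-1}(\St)=\Z$. A generator is
obtained by fixing $k$ vectors of a frame and letting the last one run
through a sphere \cite[\S25]{St}. For $\Gamma\subset D_{2m}$ we denote by
\[o_r(\Gamma)\in H^r(\Gamma;\pi_{r-1}(\St))\]
the primary obstruction to a $\Gamma$-map $E\Gamma\to\St$.

\begin{prop}\label{prop:SG}
If $o_r(\Gamma)=0$, then there is a $\Gamma$-map $E_r\Gamma\to X$.
\end{prop}

\begin{proof}
Define a $\Gamma$-map $g\colon Y\to\St$ by
$g(y)x=(t_j\langle x,u_{z_j}\rangle)_j$. We compare $g_*$ with $c_*$ on
$\pi_{r-1}(Y)$.

We first show that $g_*$ is onto. Take $L_j=\{j\}$ for $j\le k$ and
$L_j=\{k+1,k+2\}$ for the other $r+1$ colours. On $Y_L$ the total weight of
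each letter $i\in Z$ is a constant $\lambda_i>0$. So $Y_L$ is the
$(r-1)$-sphere of pairs $(s,s')\in\Delta^r\times\Delta^r$ with disjoint
supports. In the basis $x_1,\dots,x_{k+1}$ dual to $u_1,\dots,u_{k+1}$ we
have
\[g(y)x_i=\lambda_i(e_i,-s')\quad(i\le k),\qquad
g(y)x_{k+1}=\lambda_{k+1}(0,s-s').\]
In the first $k$ vectors we may move $s'$ linearly to a fixed point of
$\Delta^r$. This turns $g|_{Y_L}$ into the generator.

Next we show that $\ker c_*\subset\ker g_*$. To a map $\Sph^{r-1}\to\St$
assign the degree of its adjoint
$\Sph^{r-1}\times\Sph(W)\to\R^N_0\setminus0$. The adjoint of the generator
has the form $(y,(x',x_0))\mapsto(x',x_0y)$. A regular value has two
preimages, and they have the same sign because $r$ is odd. So the degree is
an injective homomorphism $\pi_{r-1}(\St)\to\Z$.

Choose a partition of unity $(\rho_A)_{A\in V(T)}$ on $\Sph(W)$ subordinate
to the open sets $\{x:A\subset x^+\}$. Define
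\[\Phi\colon X\times\Sph(W)\to\R^N_0\setminus0,\qquad
\Phi(\phi,x)=\sum_A\rho_A(x)\phi(A)-\sum_A\rho_A(-x)\phi(A).\]
The two sums have disjoint supports, so $\Phi$ does not vanish. Each non-zero
coordinate of $\Phi(c(y),x)$ has the same sign as that coordinate of $g(y)x$.
Hence the adjoint of $g$ is linearly homotopic to
$\Phi\circ(c\times\mathrm{id})$. An element of $\ker c_*$ thus has degree
zero and lies in $\ker g_*$.

It follows that $g_*$ induces a surjection from the cyclic group
$\operatorname{im}c_*$ to $\Z$, which must be an isomorphism. So
$c_*=\iota\circ g_*$ for a $\Gamma$-homomorphism $\iota$. Choose a
$\Gamma$-map from the $(r-1)$-skeleton of $E\Gamma$ to $Y$, and let $o$ be
its obstruction class. Its composition with $c$ has obstruction class
$c_*o=\iota_*o_r(\Gamma)=0$. After a change on the $(r-1)$-cells, this
composition extends to $E_r\Gamma$.
\end{proof}

\section{$o_r(\Gamma)=0$}\label{sec:o}

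We keep the notation of Section~\ref{sec:Y}. The class $o_r(\Gamma)$ is the
twisted integral Stiefel-Whitney class of the stable inverse of $W$; see
\cite[\S38]{St}. Its reduction modulo $2$ is the component $\bar w_r$ of
degree $r$ of $\bar w=w(W)^{-1}$.

\begin{lem}\label{lem:mod2}
Let $\Gamma$ be $D_{2m}$ or have order two. If $\bar w_r=0$ in
$H^r(\Gamma;\Z_2)$, then $o_r(\Gamma)=0$.
\end{lem}

\begin{proof}
The description of the generator shows that reflections of $W$ and of
$\R^N_0$ act on $\pi_{r-1}(\St)$ by $-1$. So $\Gamma$ acts on it through
$\det W$. Reflections of $\R^N_0$ commute with $\Gamma$, which gives
$2o_r(\Gamma)=0$. We may therefore restrict to a Sylow $2$-subgroup
$\Lambda$. It suffices to show that $2$ annihilates $H^r(\Lambda;\Z^{\det})$,
for then reduction modulo $2$ is injective.

This is clear if $\Lambda$ has order two. Otherwise $m$ and $k$ are even, and
by \eqref{eq:W} a generating rotation of $\Lambda$ has determinant $-1$. If
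$m\equiv2\pmod4$, this rotation is central. It then acts on cohomology both
trivially and by $-1$, as required.

If $4$ divides $m$, then
\[H^*(\Lambda;\Z_2)=\Z_2[x,y,u]/(xy),\qquad\Sq^1u=(x+y)u,\]
where $x$ and $y$ are the two characters that are non-trivial on a generating
rotation. We may take $x=\det W$. The reduction of the twisted Bockstein is
$\beta=\Sq^1+x$. It sends $u^j$ to $xu^j$ for even $j$ and to $yu^j$ for odd
$j$. For $i\ge1$,
\[\beta(x^iu^j)=(i+j+1)x^{i+1}u^j,\qquad\beta(y^iu^j)=(i+j)y^{i+1}u^j.\]
Thus $\ker\beta=\operatorname{im}\beta$, and $H^*(\Lambda;\Z^{\det})$ has no
element of order four.
\end{proof}

\begin{prop}\label{prop:wbar}
In each of the following cases, $o_r(\Gamma)=0$ for arbitrarily large odd $r$.
\begin{enumerate}
\item[(a)] $\Gamma$ is generated by an involution with $b\ge2$ eigenvalues
$-1$ on $W$.
\item[(b)] $\Gamma=D_{2m}$ and $k\ge3$, where $n$ is odd if $k=4$.
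\end{enumerate}
\end{prop}

\begin{proof}
By Lemma~\ref{lem:mod2} it suffices to consider $\bar w_r$. In case (a) let
$a$ be the non-trivial character and $2^t\ge b$. Then
$\bar w=(1+a)^{2^t-b}/(1+a^{2^t})$, which vanishes in degree $2^t-1$. This
also proves (b) for odd $k$, since a Sylow $2$-subgroup is then generated by
a reflection with $b=(k+1)/2$.

Let $k\ge4$ be even. The cohomology modulo $2$ of a dihedral $2$-group is
detected on its Klein four-subgroups \cite{Qui}. Such a subgroup is generated
by the central rotation $\zeta$ and a reflection. Let $a_1,a_2$ be its
characters that are non-trivial on $\zeta$, and put $a_3=a_1+a_2$. By
\eqref{eq:W}, $\zeta$ acts as $(-1)^{m/2}\diag(1,-I,I,-I,\dots)$. Each plane
splits into the characters $a_1,a_2$ if $\zeta$ acts on it by $-1$, and into
$0,a_3$ otherwise.

Put $d=\lfloor k/4\rfloor$ and $d'=\lceil k/4\rceil$. Up to order, the
multiplicities $\mu_1,\mu_2,\mu_3$ of $a_1,a_2,a_3$ in $W$ are
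\[(d+1,d,d')\ \text{ if $m/2$ is odd},\qquad
(d',d',d)\text{ or }(d',d',d+1)\ \text{ if $m/2$ is even}.\]
Each is at most $d+1$. Their sum is at least $2d+2$, because we have excluded
$k=4$ with $m/2$ even. Let $q$ be the power of two with $d<q\le2d$. Then
\[\bar w=\prod_i(1+a_i)^{q-\mu_i}\cdot\sum_jf_j^q,\qquad\text{where}\quad
\sum_jf_j=\prod_i(1+a_i)^{-1}\]
and $f_j$ has degree $j$. Partial fractions give
$a_1a_2a_3f_j=a_1^{j+3}+a_2^{j+3}+a_3^{j+3}$, so $f_{2^t-3}=0$.

The first factor of $\bar w$ is a polynomial of degree at most $2q-2$. In the
odd degree $r=q(2^t-2)-1$, only $j=2^t-3$ can therefore contribute. So
$\bar w_r=0$, and this $r$ is the same for all Klein four-subgroups.
\end{proof}

\section{Powers of $w$ on $\Hom(K_2,KG_{n,k})$}\label{sec:K}

Let $T=KG_{n,k}$, and let $m$ and $q$ be as in Theorem~\ref{thm:D}. Taking
the union of the sets on each side is an equivariant homotopy equivalence
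from $B(T)$ to the poset $B$ of sign vectors in $\{+,-,0\}^m$ with at least
$n$ entries $+$ and at least $n$ entries $-$. We use $B$ in place of $B(T)$.
It has dimension $k$ and is $(k-1)$-connected \cite{Lov}.

Coefficients are in $\Z_2$. For a subgroup $\Gamma$ of the symmetric group
$S_m$, let $I_\Gamma$ be the kernel of
\[H^*(\Gamma)[w]\to H^*_{\Gamma\times\langle\tau\rangle}(B).\]
This is the index of Fadell and Husseini \cite{FH}.

\begin{prop}\label{prop:Kpos}
Let $m$ be congruent to one of $0,\dots,k$ modulo $2q$. Then there is a
subgroup $\Gamma\subset S_m$ with $h(B_r)\ge k+r$ for all $r\ge0$.
\end{prop}

\begin{proof}
Let $\Gamma$ be an elementary abelian group of order $2q$ that acts freely on
all but at most $k$ of the $m$ points. A non-trivial character $\lambda$
defines a sign vector, equal to $\lambda$ on each free orbit and to zero
elsewhere. This is a point of $B$, fixed by the graph of $\lambda$ in
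$\Gamma\times\langle\tau\rangle$. So every polynomial in $I_\Gamma$ vanishes
at $w=\lambda$.

Suppose that $w^{k+r}$ is zero on $B_r/\tau$. Then it has filtration greater
than $r$ in the Serre spectral sequence of the Borel construction of $B/\tau$
over $B\Gamma$. The corresponding terms lie in the rows $j<k$. As $B$ is
$(k-1)$-connected, these rows are $H^*(\Gamma)w^j$ at $E_2$. Hence $w^{k+r}$
is congruent modulo $I_\Gamma$ to a polynomial $p$ of degree less than $k$ in
$w$.

Choose distinct non-trivial characters $\lambda_1,\dots,\lambda_k$ in a
hyperplane of $H^1(\Gamma)$, which is possible as $q>k$. Choose $\lambda_0$
outside that hyperplane. The divided difference of $p$ at
$\lambda_0,\dots,\lambda_k$ is zero. That of $w^{k+r}$ is the complete
symmetric polynomial of degree $r$ in the $\lambda_i$. It is monic in the
independent variable $\lambda_0$, hence non-zero. This is a contradiction.
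\end{proof}

For the other direction we use a theorem of Gunawardena, Lannes and Zarati
\cite{GLZ}. It says that restriction is an isomorphism from $H^*(S_m)$ to the
ring of all families of classes on the elementary abelian $2$-subgroups that
are compatible with inclusion and conjugation.

\begin{lem}\label{lem:relation}
Let $m\equiv-1$ or $-2\pmod{2q}$, and let $\omega=w^{2^t}$ with $t\ge0$. Then
$\omega^q$ is congruent modulo $I_{S_m}$ to a polynomial of degree at most
$q/2$ in $w$.
\end{lem}

\begin{proof}
Let $O$ be an orbit of an elementary abelian $2$-group $E$. Put
$e_O=\prod(w+\lambda)$, where $\lambda$ runs through the characters that are
trivial on the stabiliser. These form a subspace, so $e_O$ is an additive
polynomial in $w$: all its exponents are powers of two. Its degree is $|O|$.
The remainder $p_O$ of $\omega^{|O|}$ modulo $e_O$ is again additive. So
$p_O$ has degree at most $|O|/2$, and $p_O=0$ if $|O|=1$.

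Under a subgroup of $E$, the set $O$ splits into $s$ copies of an orbit $O'$,
where $s$ is a power of two. Then $e_O$ restricts to $e_{O'}^s$. By
uniqueness of the remainder, $p_O$ restricts to $p_{O'}^s$. So for
$E\subset S_q$ the polynomials
\[\prod_O\frac{\omega^{|O|}+p_O}{e_O},\]
with $O$ running through the orbits of $E$, form a compatible family. They
define an element $f\in H^*(S_q)[w]$.

Let $e\in H^*(S_q)[w]$ be the top Stiefel-Whitney class of the permutation
representation $\R^q$, with $\tau$ acting by $-1$. It restricts to
$\prod_Oe_O$. A sign vector in $B$ has at most $k<q$ zeros, so its first $q$
coordinates give an equivariant map $B\to\R^q\setminus0$. Hence
$e\in I_{S_q\times S_{m-q}}$, and the transfer $\xi$ of $ef$ to $S_m$ lies in
$I_{S_m}$.

We restrict $\xi$ to an elementary abelian $2$-group $E\subset S_m$.
Transfers from proper subgroups of $E$ vanish. By the double coset formula,
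only the $E$-invariant $q$-subsets contribute. So $\xi|_E$ is the coefficient
of $z^q$ in
\[\prod_O\bigl(1+(\omega^{|O|}+p_O)z^{|O|}\bigr)
=\prod_O\bigl((1+\omega z)^{|O|}+p_Oz^{|O|}\bigr).\]
This coefficient is
\[\sum_S\binom{m-|S|}{q-|S|}\,\omega^{q-|S|}\prod_{O\subset S}p_O,\]
where $S$ runs through the invariant sets with $|S|\le q$.

Sets of odd size contain a fixed point and contribute zero. The empty set
contributes $\omega^q$, since $\binom mq$ is odd. Let $0<|S|<q$ with $|S|$
even. The lowest non-zero binary digit of $q-|S|$ is that of $|S|$. By the
assumption on $m$, this digit of $m-|S|$ is zero, so the binomial coefficient
is even. The terms with $|S|=q$ have degree at most $q/2$ in $w$.

Thus $\xi+\omega^q$ has degree at most $q/2$ on every $E$, and hence in
$H^*(S_m)[w]$.
\end{proof}

\begin{prop}\label{prop:Kneg}
Under the assumptions of Theorem~\ref{thm:D}(b), there is an $r$ with an
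$S_m$-map $E_rS_m\to\Hom(T,K_{k+r+1})$.
\end{prop}

\begin{proof}
Take $t$ large, and put $N=2^tq+2$ and $r=N-k-1$. Lemma~\ref{lem:relation}
expresses $w^{N-2}$ as a polynomial whose coefficients have degree at least
$N-2-q/2$. This exceeds $r$, because $k\ge q/2+2$. So $w^{N-2}$ vanishes on
$B_r/\tau$.

The complex $B_r$ has dimension $N-1$. The only obstruction to a $\tau$-map
$B_r\to\Sph^{N-2}$ is therefore a twisted Euler class in degree $N-1$. It is
the twisted Bockstein of $w^{N-2}$, as this holds in $\R P^\infty$. So the
map exists. Since $n>k$, the graph $T$ is triangle-free, and
Corollary~\ref{cor:lift} applies.
\end{proof}

\section{Results}\label{sec:res}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
The involution $\sigma$ has a fixed point in $B(T)$ if and only if some $u$
and $\sigma u$ have a common neighbour $u'$. In that case
$(\{u,\sigma u\},\{u',\sigma u'\})$ is such a point.

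Suppose that $T$ has a triangle or that $\sigma$ has a fixed point in $B(T)$.
Then $T$ is not bipartite, because a flipping involution of a connected
bipartite graph exchanges the two sides. So $B(T)$ is connected, and
$X=\Hom(T,K_{n+2})$ is empty for $n=0$. Let $n\ge1$.

If $\sigma$ has a fixed point, restricting to it shows that
$w^{n+1}\ne\alpha^{n+1}$. As $M^0=\Z_2$ and $w^{n+1}\ne0$, we get
$\nu(n+1)\le n$. Proposition~\ref{prop:height} gives $w_1^n(X)=0$.

If $T$ has a triangle, let $f\colon X\to\Sph^n$ be the restriction to a
flipped edge. It is equivariant, so $w_1^n(X)$ is the transfer of the
pull-back under $f$ of the generator of $H^n(\Sph^n;\Z_2)$. Since $B(T)$ is
connected, $f$ is homotopic to the restriction to an edge of the triangle.
That map factors through $\Hom(K_3,K_{n+2})$, which has dimension $n-1$.
Again $w_1^n(X)=0$.

Conversely, let $T$ be triangle-free and let $\sigma$ act freely on $B(T)$.
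Then $\tau$ acts freely on $B(T)/\langle\tau\sigma\rangle$, and the first
Stiefel-Whitney class of this action pulls back to $w+\alpha$. For
$n\ge|V(T)|$ we therefore have $(w+\alpha)^{n+1}=0$ by dimension. If $n+1$ is
a power of two, this says $w^{n+1}=\alpha^{n+1}$. So $\nu(n+1)=n+1$, and
$h(\Hom(T,K_{n+2}))=n$ by Proposition~\ref{prop:height}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
The formula for the height is Proposition~\ref{prop:height}. Clearly (i)
implies (ii). Also (iv) implies (i), because $h(B(G))\le\chi(G)-2$.

Assume (ii). Then $\nu(i)\le i-k$ for $q$ consecutive values of $i>v$. As
$h(B(T))\le k<q$, Lemma~\ref{lem:period} extends this to all large $i$. If
$\nu(i)>i-k$ held for some $i\ge k$, the same lemma would give it for
$i+q,i+2q,\dots$ as well. Hence $\nu(i)\le i-k$ for all $i\ge k$, which is
(iii).

Assume (iii). Let $\Hom(T,G)\ne\emptyset$ and $n=h(B(G))$. The case $j=0$
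gives $n\ge h(B(T))\ge k$. By Proposition~\ref{prop:height},
$h(\Hom(T,G))\le\nu(n+1)-1\le n-k$. This is (iv).
\end{proof}

\begin{rem}\label{rem:triangles}
Theorem~\ref{thm:B} does not extend to graphs with triangles. Let $T'$ be a
graph without $4$-cycles with $\chi(T')=k\ge6$. Let $T$ be the join of $T'$
and $K_2$, and let $\sigma$ exchange the two new vertices. Restriction to the
new edge maps $\Hom(T,K_N)$ equivariantly into the $(N-k-2)$-skeleton of
$B(K_N)$. Thus (i) holds. But $T$ contains no $K_{4,4}$, and a graph without
$K_{a,b}$ has $h(B(T))\le a+b-3$ by \cite{CLSW}. So $h(B(T))<k$, and (iii)
and (iv) fail.
\end{rem}

To pass from equivariant maps to graphs we use the following known result.
It follows from \cite[Theorem~1.2]{M2}: if $G$ is the twisted product of $T$
with the looped $1$-skeleton of a fine subdivision of $E_r\Gamma$, then
$\Hom(T,G)\simeq E_r\Gamma$, and a simplicial approximation of the given map
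is adjoint to a colouring of $G$. See also \cite{DS} and
\cite[Theorem~10.1]{S3}.

\begin{thm}\label{thm:realise}
Let $T$ be a connected graph with an edge, all of whose endomorphisms are
automorphisms, and let $\Gamma=\Aut(T)$. If there is a $\Gamma$-map
$E_r\Gamma\to\Hom(T,K_N)$, then there is an $N$-colourable graph $G$ for
which $\Hom(T,G)$ is $(r-1)$-connected.
\end{thm}

For $N=\chi(T)+r-1$, such a graph $G$ shows that $T$ is not a homotopy test
graph.

\begin{proof}[Proof of Theorem~\ref{thm:C}]
The positive statements are known. For $n=1$ or $k=0$ the graph is complete,
and \cite{BK1} applies. For $k\in\{1,2\}$ the involution $i\mapsto-i$ is a
reflection of $W$ in a hyperplane. The equivariant map $\Sph(W)\to B(T)$ of
\cite{S3} then shows that $T$ is a Stiefel-Whitney test graph by
\cite[Section~4]{S2}. The case $k=4$ with $n$ even is in \cite{S3}.

Let $n\ge2$ and $k\ge3$. The graph $T=SG_{n,k}$ is vertex critical
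\cite{Schr}, so it is connected and its endomorphisms are automorphisms. Its
automorphism group is $D_{2m}$ \cite{Br}. Unless $k=4$ and $n$ is even,
Propositions \ref{prop:wbar}(b) and \ref{prop:SG} give a $D_{2m}$-map
$E_rD_{2m}\to\Hom(T,K_{k+r+1})$. By Theorem~\ref{thm:realise}, $T$ is not a
homotopy test graph, and hence not a Stiefel-Whitney test graph.

For $k=4$, every involution in $D_{2m}$ has at least two eigenvalues $-1$ on
$W$. Propositions \ref{prop:wbar}(a) and \ref{prop:SG} give an equivariant
map $\Sph^r\to\Hom(T,K_{r+5})$. As $\chi(T)=6$, no involution makes $T$ a
Stiefel-Whitney test graph.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
For (a), take $\Gamma$ from Proposition~\ref{prop:Kpos}. If
$\Hom(KG_{n,k},G)$ is $(r-1)$-connected, it receives a $\Gamma$-map from
$E_r\Gamma$. This gives a $\tau$-map $B_r\to B(G)$, and so
$\chi(G)\ge h(B_r)+2\ge k+2+r$.

For (b), recall that $KG_{n,k}$ is connected, that its endomorphisms are
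automorphisms, and that its automorphism group is $S_m$
\cite[Chapter~7]{GR}. The claim follows from Proposition~\ref{prop:Kneg} and
Theorem~\ref{thm:realise}.
\end{proof}

\end{document}
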